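# Schützenberger's Theorem for Nominal Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the language of a deterministic nominal automaton over equality atoms is first-order definable exactly when its minimal automaton is counter-free. The property is decidable, which settles a problem left open by Benedikt, Ley and Puppis in 2010. The same method characterizes the languages definable with modular counting and those in AC⁰.

## 1. Introduction

Nominal automata read words over infinite alphabets, and their deterministic version is as expressive as deterministic register automata. They support a programme of rebuilding automata theory with orbit-finite sets in place of finite ones. The Myhill–Nerode theorem was transported in this way by Bojańczyk, Klin and Lasota [6]. Moerman, Sammartino, Silva, Klin and Szynwelski [15] did the same for Angluin's algorithm, so the minimal nominal automaton of a black box can be learned from queries.

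Over a finite alphabet, the minimal automaton tells us which logic is needed to specify the language. In particular, the language is first-order definable exactly when no word permutes a set of states non-trivially [17, 14]. Whether first-order definability is decidable for deterministic register automata was left open in [4]. The usual transport fails here. The classical proofs use induction over a finite monoid, and the transition monoid of a nominal automaton need not be orbit-finite. This already happens for the language "the first letter occurs again". Bojańczyk [5] proved the theorem for the smaller class of languages whose monoid is orbit-finite.

We remove that restriction. For a finite set $Y$ of states, let $G(Y)$ be the group of permutations of $Y$ induced by the words that map $Y$ onto itself. Call $Y$ *balanced* if any two such words of equal length induce the same permutation.

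**Theorem 1.** *Let $L$ be accepted by a nominal DFA over equality atoms, and let $Y$ range over the finite sets of states of its minimal automaton.*

- (a) *$L$ is definable in FO if and only if every $G(Y)$ is trivial.*
- (b) *$L$ is definable in FO+MOD if and only if every $G(Y)$ is solvable.*
- (c) *$L$ is in AC⁰ if and only if it is definable in FO[mod], if and only if every $Y$ is balanced.*

*All three properties are decidable, and a defining sentence can be computed when one exists.*

The contributions are as follows.

- A construction of formulas from automata that follows sets of runs and repeatedly doubles them. It does not use the transition monoid.
- A proof that doubling stops, although there are infinitely many states. This is the core of the paper.
- Decision procedures. For a fixed number of registers, first-order definability is PSPACE-complete, as it is over finite alphabets.

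Section 2 explains the method on examples and Section 3 fixes notation. Section 4 proves part (a), and Section 5 proves parts (b) and (c). Section 6 gives the algorithms and applies them to learning. Sections 7 and 8 discuss related work and open questions.

## 2. Overview of the approach

### 2.1 Two automata

Consider automata with an initial state, a rejecting sink $\bot$, and an accepting state $q_x$ for each atom $x$. A word must begin with a letter $\mathit{start}(x)$, which leads to $q_x$ and may not occur later. The letter $\mathit{test}(a)$ fixes $q_a$ and sends every other $q_x$ to $\bot$. The letter $\mathit{move}(a,b)$ sends $q_a$ to $q_b$. Our two examples differ in what it does to $q_x$ for $x\neq a$.

In the first automaton, these states stay where they are. Then, for distinct $a,b,c$, the word
$$\mathit{move}(a,c)\ \mathit{move}(b,a)\ \mathit{move}(c,b)$$
exchanges $q_a$ and $q_b$. The language is not first-order definable, although the graph of orbits has no cycles other than loops.

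In the second automaton, these states stay where they are if $a=b$, and go to $\bot$ otherwise. Two distinct states $q_x,q_y$ now survive together only while trivial moves $\mathit{move}(a,a)$ are read. Such intervals are easy to define. After any other letter, at most one state $q_x$ is possible, and that letter identifies it. A formula can name this state at each time and check that consecutive states agree with the transitions.

### 2.2 Doubling

The second example suggests a general construction. An interval in which two runs survive is handled by following both at once. An interval in which only one survives determines the current state. Thus runs of single states are defined from runs of pairs, runs of pairs from runs of unions of two pairs, and so on.

In a finite automaton this process stops because the sets cannot grow forever. In a nominal automaton it need not stop, as the first example shows. We prove that it stops unless every finite symmetric group occurs as some $G(Y)$.

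The proof studies the atoms that a tuple of runs cannot forget without losing the ability to return to its starting point. In the second example, a single run can forget its atom, but a pair of runs cannot. In general, an atom may be passed back and forth between runs. For this reason, induction on the number of registers does not apply directly.

## 3. Preliminaries

**Nominal automata.** We follow [6]. Let $\mathbb A$ be a countably infinite set of atoms, acted on by all its permutations. Every element $x$ of a nominal set has a least finite support $\mathrm{supp}(x)$, and equivariant functions do not enlarge supports. The alphabet is $A=\Sigma\times\mathbb A^d$ with $\Sigma$ finite.

A nominal DFA has an orbit-finite set $Q$ of states, and its initial state, final states and transition function are equivariant. We write $q\cdot v$ for the state reached from $q$ on the word $v$, and extend this notation to tuples and sets. The minimal automaton of a language can be computed. Its states are reachable and pairwise distinguishable.

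Throughout, the automaton is minimal, has $n$ orbits, and has dimension $k$, meaning that supports of states have at most $k$ atoms. Each orbit is an equivariant image of the set of $j$-tuples of distinct atoms, for some $j\le k$, where the tuple lists the support. A *code* of a state consists of its orbit and such a tuple. For each $r$, the $r$-tuples of states and the $r$-element sets of states form orbit-finite sets.

**Logic.** FO has variables for positions, the order $<$, tests for labels in $\Sigma$, and tests "the $i$-th atom at $x$ equals the $j$-th atom at $y$". FO[mod] adds the predicates $x\equiv i \pmod N$. FO+MOD adds to FO quantifiers that count positions modulo $N$.

For AC⁰ we take the atoms to be natural numbers, written with $m$ bits in words of length $m$. The class consists of the languages accepted by circuits of constant depth and polynomial size. Sentences of FO[mod] give such circuits in the usual way.

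We use the following classical results.

- A regular language over a finite alphabet is FO-definable if and only if all groups $G(Y)$ of its minimal DFA are trivial [17, 14].
- It is FO+MOD-definable if and only if these groups are solvable [19]. In particular, FO+MOD defines the product of a sequence of elements of a fixed solvable group.
- Counting modulo $N\ge2$ is not in AC⁰ [12, 18].

**Lemma 1.** *In each of the three logics, adding first-order variables that range over all atoms does not change what sentences can express.*

*Proof.* Translate a formula once for each way of declaring its free atom variables. A variable is declared either to be the $i$-th atom at a position, or to be absent from the word. The declaration also says which absent atoms coincide. An existential quantifier over atoms becomes a disjunction of three cases: an atom at some position, an absent atom already named, or a new absent atom. The last kind always exists. ∎

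Using codes, formulas may therefore quantify over states, and over tuples and sets of states of a given size. They may use any equivariant relation between these objects and letters, since such a relation is a Boolean combination of equalities between codes' entries. We also use *times* $0,\dots,|w|$, and write $w(s,t]=w_{s+1}\cdots w_t$.

## 4. First-order definability

### 4.1 Classes of sets of states

For finite nonempty $Y,Y'\subseteq Q$, write $Y\sim Y'$ if $Y\cdot v=Y'$ and $Y'\cdot v'=Y$ for some words $v,v'$. This is an equivariant equivalence relation, and we refer to its equivalence classes simply as *classes*. All members of a class have the same cardinality, called the *size* of the class.

**Lemma 2.**

1. *Suppose $Y\sim Y\cdot v$. Then $Y\sim Y\cdot u$ for every prefix $u$ of $v$, and some word $vv'$ fixes $Y$ pointwise. In particular, $Z\sim Z\cdot v$ for every nonempty $Z\subseteq Y$.*
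2. *While any word is read, a set of at most $r$ states changes class at most $c_r$ times, where $c_r$ depends only on $r$ and the automaton.*

*Proof.* The first statement of (1) is immediate. For the second, extend $v$ to a word that permutes $Y$ and take a power of it.

For (2), suppose $Y\cdot v=\pi Y$. We may take $\pi$ of finite order $N$. The word $\pi(v)\pi^2(v)\cdots\pi^{N-1}(v)$ maps $\pi Y$ to $Y$, so $Y\sim Y\cdot v$. Hence a path cannot return to an orbit after leaving the class in which it visited that orbit. Take $c_r$ to be the number of orbits of sets with at most $r$ elements. ∎

We associate two relations with a class $\mathcal K$ and an input word $w$. In both, $s\le t$.

- $\mathrm{Run}_{\mathcal K}(s,Y,t,Y')$ holds if $Y,Y'\in\mathcal K$ and $Y\cdot w(s,t]=Y'$.
- $\mathrm{Track}_{\mathcal K}(s,\bar y,t,\bar y')$ holds if $\bar y$ and $\bar y'$ enumerate members of $\mathcal K$ without repetition and $\bar y\cdot w(s,t]=\bar y'$.

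Formulas for these relations may use a member of $\mathcal K$ as a parameter. By equivariance, the same formula then works for every renaming of $\mathcal K$. Quantifying over the parameter gives one formula for all renamings together.

**Definition.** A *double* of $\mathcal K$ is the class of $Y\cup Y'$, where $Y$ and $Y'$ are distinct members of $\mathcal K$. The *generated* classes are those obtained from classes of singletons by repeated doubling.

A double is strictly larger in size than $\mathcal K$, and at most twice as large. So $\mathcal K$ has finitely many doubles up to renaming. By Lemma 2(1), every member of a double of $\mathcal K$ is a union of two distinct members of $\mathcal K$.

### 4.2 Defining runs from doubles

**Lemma 3.** *Fix one of the three logics. If $\mathrm{Track}$ is definable for every double of $\mathcal K$, then $\mathrm{Run}_{\mathcal K}$ is definable.*

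*Proof.* If $\mathcal K$ has just one member $Y$, it suffices to say that every letter of $w(s,t]$ maps $Y$ to $Y$. Assume it has at least two. Put
$$\mathrm{Im}(s,t)=\{Y\cdot w(s,t] : Y\in\mathcal K\}\cap\mathcal K ,$$
and call $(s,t)$ *open* if this set has at least two elements. The pair $(t,t)$ is open. For $s\le u\le t$, Lemma 2(1) gives $\mathrm{Im}(s,t)\subseteq\mathrm{Im}(u,t)$. It also shows that if $(s,t)$ is open, then so are $(u,t)$ and $(s,u)$.

**Step 1: open intervals.** Let $\mathrm{Open}(s,Y,t,Y')$ mean that $\mathrm{Run}_{\mathcal K}(s,Y,t,Y')$ holds and $(s,t)$ is open. Equivalently, this run exists and there is a second run in $\mathcal K$, from some $Z$ at time $s$ to some $Z'\ne Y'$ at time $t$.

At every time between $s$ and $t$, the two runs occupy distinct members of $\mathcal K$. Their union therefore belongs to a double of $\mathcal K$. By Lemma 2(2), this union changes class a bounded number of times. So the action of $w(s,t]$ on $Y\cup Z$ is a bounded composition of single transitions and Track relations of doubles.

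A formula for Open quantifies over $Z$, $Z'$, the times of change, and the tuples of states at those times. It checks that $Y,Z,Y',Z'\in\mathcal K$, that $Y'\ne Z'$, and that the composition maps $Y$ to $Y'$ and $Z$ to $Z'$. In particular, openness of $(s,t)$ is definable.

**Step 2: the only survivor.** Let $\mathrm{Sync}(u,Y)$ mean that, for some $s'<u$,

- $(s'+1,u)$ is open and $(s',u)$ is not, and
- $Y\in\mathrm{Im}(s',u)$.

This is definable, because a run from $s'$ to $u$ consists of one transition followed by an instance of Open. For each $u$ there is at most one such $s'$, and hence at most one such $Y$.

Suppose $\mathrm{Run}_{\mathcal K}(s,Y,u,Y_u)$ holds and $(s,u)$ is not open. Then $s'$ exists and $s\le s'$. Since $\mathrm{Im}(s,u)\subseteq\mathrm{Im}(s',u)$, we obtain $\mathrm{Sync}(u,Y_u)$.

**Step 3: all intervals.** We claim that $\mathrm{Run}_{\mathcal K}(s,Y,t,Y')$ holds if and only if either $\mathrm{Open}(s,Y,t,Y')$ holds, or there are $u\in(s,t]$ and $Z$ such that:

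- $\mathrm{Open}(s,Y,u-1,Z)$ and $\mathrm{Sync}(u,Z\cdot w_u)$ hold;
- for each $u'\in(u,t]$, some $Z'$ satisfies $\mathrm{Sync}(u'-1,Z')$ and $\mathrm{Sync}(u',Z'\cdot w_{u'})$;
- $\mathrm{Sync}(t,Y')$ holds.

These conditions describe a run because Sync names at most one set at each time. Conversely, given a run with $(s,t)$ not open, take the least $u$ for which $(s,u)$ is not open and apply Step 2. ∎

### 4.3 Termination

**Theorem 2.** *Let $M\ge2$, and suppose that no $M$-element set $Y$ has $G(Y)=\mathrm{Sym}(Y)$. Then the generated classes have bounded size.*

We keep this hypothesis until the end of the subsection.

For a tuple $\bar y$ of states, consider the set of tuples that are reachable from $\bar y$ and from which $\bar y$ is reachable. This set is supported by the atoms of $\bar y$. Let $\Pi(\bar y)$ be its least support. We call the elements of $\Pi(\bar y)$ the *persistent atoms* of $\bar y$.

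**Lemma 4.**

1. *$\Pi$ is equivariant, is unchanged by reordering the tuple, and satisfies $\Pi(\bar y)\subseteq\bigcup_i\mathrm{supp}(y_i)$.*
2. *If $Y\sim Y\cdot v$ and $\bar y$ is a tuple from $Y$, then $\Pi(\bar y\cdot v)=\Pi(\bar y)$.*
3. *There is no infinite sequence of distinct states $y_1,y_2,\dots$ such that, for all $i_1<\dots<i_{M-1}$, the following set is finite:*
$$\bigcup_{j>i_{M-1}}\Pi(y_{i_1},\dots,y_{i_{M-1}},y_j).$$

*Proof.* Part (1) follows from the definition, and part (2) from Lemma 2(1). Neither uses the hypothesis on $M$.

For (3), pass to a subsequence lying in one orbit, in which each coordinate of the code is either constant or injective. After thinning it further, the codes have the form $(\bar a,\bar b_i)$, where the tuples $\bar b_i$ are disjoint from each other and from $\bar a$.

By the assumed finiteness, there is $j\ge M$ such that $\bar b_j$ avoids $P=\Pi(y_1,\dots,y_{M-1},y_j)$. Every reordering of these $M$ states is induced by a permutation of atoms that fixes $\bar a$ and permutes the corresponding tuples $\bar b_i$. By (1), these permutations preserve $P$ as a set. Since $P$ avoids $\bar b_j$, it avoids all $M$ of the tuples. So $P$ consists of atoms of $\bar a$.

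The same permutations therefore fix $P$ pointwise, and so they preserve the set of tuples mutually reachable with $(y_1,\dots,y_{M-1},y_j)$. Thus every reordering of this tuple is induced by a word. This contradicts the hypothesis. ∎

For finite sets of positive integers, write $F<H$ if every element of $F$ is less than every element of $H$. A *cube of height* $r\in\mathbb N\cup\{\infty\}$ is a family of states $B_F$, indexed by the finite sets $F$ of positive integers not exceeding $r$, with two properties.

- **(C1)** $B_F\ne B_\emptyset$ whenever $F\neq\emptyset$.
- **(C2)** If $F_1,\dots,F_M<H$, then $B_{F_1\cup H}=B_{F_2\cup H}$ if and only if $B_{F_1}=B_{F_2}$, and
$$\Pi(B_{F_1\cup H},\dots,B_{F_M\cup H})=\Pi(B_{F_1},\dots,B_{F_M}).$$

**Lemma 5.** *If the generated classes have unbounded size, there is a cube of infinite height.*

*Proof.* For a finite set of states $U$ and $x\in U$, let $g(U,x)$ be the largest $r$ for which there are sets
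$$x\in Y_1\subseteq Y_2\subseteq\dots\subseteq Y_{r+1}\subseteq U$$
and sets $Y_i'\sim Y_i$, for $i\le r$, with $Y_i'\subseteq Y_{i+1}$ and $x\notin Y_i'$. The chain is strictly increasing, so $g(U,x)$ is finite.

We claim that every member $U$ of a generated class satisfies
$$\sum_{x\in U}2^{-g(U,x)}\le1 .$$
This is clear for singletons. Otherwise $U=Y\cup Y'$, where $Y,Y'$ are distinct members of one generated class. For $x\in Y$ we have $g(U,x)\ge g(Y,x)$. If also $x\notin Y'$, then $g(U,x)\ge g(Y,x)+1$, by extending a chain with $Y$ and $U$. The same holds with $Y$ and $Y'$ exchanged. So the sum for $U$ is at most the average of the sums for $Y$ and $Y'$, and the claim follows by induction on $|U|$.

Hence some $x\in U$ has $g(U,x)\ge\log_2|U|$, and there are chains as above of every length $r$. Given one, choose words $v_i$ with $Y_i\cdot v_i=Y_i'$ and put
$$B_F=x\cdot v_{j_1}\cdots v_{j_s}\qquad\text{for }F=\{j_1<\dots<j_s\}.$$
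By induction, $B_F\in Y_i$ whenever $F<\{i\}$. For nonempty $F$ we have $B_F\in Y'_{\max F}$, which gives (C1). Each $v_i$ is injective on $Y_i$ and preserves $\Pi$ on tuples from $Y_i$, by Lemma 4(2). Adding the elements of $H$ one at a time gives (C2).

So cubes of every finite height exist. Those of a given height form finitely many orbits, and the restriction of a cube to a smaller height is a cube. König's lemma gives an infinite sequence of orbits, each restricting to the previous one. Choosing representatives successively gives an infinite cube. ∎

**Lemma 6.** *There is no cube of infinite height.*

*Proof.* We use an idempotent ultrafilter on the nonempty finite sets of positive integers, as in the Galvin–Glazer proof of Hindman's theorem [20]. Write $\forall^*H$ for "for all $H$ in some member of the ultrafilter". The ultrafilter can be chosen so that $\forall^*H\ (F<H)$ holds for every finite $F$, and
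$$\forall^*H\ \varphi(H)\iff\forall^*H\ \forall^*H'\ \varphi(H\cup H')$$
for every property $\varphi$.

Suppose that $(B_F)$ is an infinite cube. Define
$$\mathrm{att}(F)=\{a\in\mathbb A:\ \forall^*H\ \ a\in\mathrm{supp}(B_{F\cup H})\}.$$
This set has at most $k$ elements. Call $F$ *live* if $\forall^*H\ B_{F\cup H}\ne B_F$. The empty set is live by (C1). We need three facts.

**(i)** $\Pi(B_{F_1},\dots,B_{F_M})\subseteq\mathrm{att}(F_1)\cup\dots\cup\mathrm{att}(F_M)$.

Indeed, by (C2) and Lemma 4(1), for every sufficiently high $H$ an atom of the left-hand side belongs to the support of some $B_{F_i\cup H}$. One index $i$ works for almost all $H$.

**(ii)** $\forall^*H\ \ \mathrm{att}(F)\subseteq\mathrm{att}(F\cup H)$.

This is idempotence, applied to each of the finitely many atoms of $\mathrm{att}(F)$.

**(iii)** If $F$ is live, then $\forall^*H\ B_{F\cup H}\ne y$ for every state $y$.

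Suppose instead that $\forall^*H\ B_{F\cup H}=y$. By idempotence and liveness, we can choose $H>F$ with $B_{F\cup H}\ne B_F$ and $\forall^*H'\ B_{F\cup H\cup H'}=y$. Then we can choose $H'>H$ with $B_{F\cup H\cup H'}=y=B_{F\cup H'}$. By (C2), $B_{F\cup H}=B_F$, a contradiction.

Now take a live $F$ for which $|\mathrm{att}(F)|$ is as large as possible. There are two cases.

*Case 1: $F\cup H$ is live for almost all $H$.* By (ii) and maximality, $\mathrm{att}(F\cup H)=\mathrm{att}(F)$ for almost all $H$. By (iii), these $H$ give infinitely many distinct states $B_{F\cup H}$. By (i), the persistent atoms of any $M$ of them lie in the finite set $\mathrm{att}(F)$. This contradicts Lemma 4(3).

*Case 2: $F\cup H$ is not live for almost all $H$.* Choose $F<H_1<H_2<\cdots$ successively, writing $y_j=B_{F\cup H_j}$, so that:

- $F\cup H_j$ is not live;
- $y_j$ differs from all earlier $y_i$;
- $B_{F\cup H_i\cup H_j}=y_i$ for all $i<j$.

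Each requirement holds for almost all $H_j$. The second does so by (iii), and the third because $F\cup H_i$ is not live. For $i_1<\dots<i_{M-1}<j$, cancelling $H_j$ with (C2) gives
$$\Pi(y_{i_1},\dots,y_{i_{M-1}},y_j)=\Pi(y_{i_1},\dots,y_{i_{M-1}},B_F).$$
The right-hand side is finite and independent of $j$. This again contradicts Lemma 4(3). ∎

Lemmas 5 and 6 prove Theorem 2.

### 4.4 Correctness of the characterization

It remains to pass from sets of states to the individual states in them.

**Lemma 7.** *If $G(Y)$ is trivial for the members $Y$ of $\mathcal K$, and $\mathrm{Run}_{\mathcal K}$ is FO-definable, then so is $\mathrm{Track}_{\mathcal K}$.*

*Proof.* Let $v_1,v_2$ map $Y\in\mathcal K$ onto $Y'\in\mathcal K$, and let $v'$ map $Y'$ onto $Y$. Both $v_1v'$ and $v_2v'$ fix $Y$ pointwise, and $v'$ is injective on $Y'$. So $v_1$ and $v_2$ induce the same bijection. This bijection is an equivariant function of $(Y,Y')$, and is therefore available in formulas. ∎

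For necessity, we restrict to a finite alphabet.

**Lemma 8.** *For every finite $Y\subseteq Q$ there is a finite $A_0\subseteq A$ such that $G(Y)$ embeds in one of the groups of the minimal DFA of $L\cap A_0^*$.*

*Proof.* Choose words that reach the states of $Y$, words that distinguish them pairwise, and words that induce the elements of $G(Y)$. Let $A_0$ consist of their letters. The states reachable over $A_0$ are supported by the atoms of $A_0$, so there are finitely many. The states of $Y$ remain reachable and distinct after minimization, and the chosen words still permute them in the same way. ∎

*Proof of the equivalence in Theorem 1(a).* Suppose that all $G(Y)$ are trivial. By Theorem 2, the generated classes have bounded size. Lemmas 3 and 7, with downward induction on size, define Run and Track for all of them.

In particular, Run is definable for the classes of singletons. The run of the automaton from its initial state changes class a bounded number of times, by Lemma 2(2). Composing boundedly many Run relations and single transitions defines $L$, and Lemma 1 removes the atom variables.

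Conversely, a sentence defining $L$ becomes an ordinary FO sentence for $L\cap A_0^*$ when its data tests are replaced by tests on letters. By the classical theorem and Lemma 8, every $G(Y)$ is trivial. ∎

## 5. Modular counting and constant-depth circuits

If $Y$ is balanced, then $G(Y)$ is abelian, because $uv$ and $vu$ have equal length. So the conditions in parts (b) and (c) both imply the hypothesis of Theorem 2 with $M=5$. In the construction above, only Lemma 7 has to be replaced.

### 5.1 Solvable groups

**Lemma 9.** *If $G(Y)$ is solvable for the members $Y$ of $\mathcal K$, and $\mathrm{Run}_{\mathcal K}$ is definable in FO+MOD, then so is $\mathrm{Track}_{\mathcal K}$.*

*Proof.* Let $\bar y$ enumerate $Y\in\mathcal K$, and regard $G=G(Y)$ as a group of permutations of coordinates. It depends only on the orbit of $\bar y$. Let
$$T=\{\bar y\cdot v: Y\cdot v\in\mathcal K\}.$$
This set is definable from $\bar y$.

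For $Y'\in\mathcal K$, the tuples of $T$ that enumerate $Y'$ form one $G$-orbit, on which $G$ acts freely. To see this, note first that $T$ is closed under $G$. Next, suppose $\bar y\cdot v_1$ and $\bar y\cdot v_2$ enumerate $Y'$. Choose $v'$ with $\bar y\cdot v_1v'=\bar y$. Then $\bar y\cdot v_2v'=g\bar y$ for some $g\in G$. Since $v'v_1$ fixes $Y'$ pointwise, $\bar y\cdot v_2=g(\bar y\cdot v_1)$.

Consider a run in $\mathcal K$ from $Y$ over $w(s,t]$. The set $Y_u$ reached at each time $u$ is definable using $\mathrm{Run}_{\mathcal K}$. All its atoms occur in a fixed code of $\bar y$ or in $w$. These atoms have a definable linear order: first those of the code, then the others by first occurrence in $w$.

Let $\bar r_u$ be the tuple of $T$ that enumerates $Y_u$ and has the lexicographically least code. There are unique, definable elements $g_u\in G$ such that
$$\bar y=g_s\bar r_s,\qquad \bar r_{u-1}\cdot w_u=g_u\bar r_u\quad(s<u\le t).$$
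Transitions commute with permutations of coordinates, so
$$\bar y\cdot w(s,t]=g_sg_{s+1}\cdots g_t\,\bar r_t .$$
Since $G$ is solvable, this product is definable in FO+MOD. ∎

*Proof of the equivalence in Theorem 1(b).* For sufficiency, use Lemma 9 in place of Lemma 7. Necessity follows from Lemma 8 and the classical characterization, as in part (a). ∎

### 5.2 Balanced sets

**Lemma 10.** *If the members of $\mathcal K$ are balanced, and $\mathrm{Run}_{\mathcal K}$ is definable in FO[mod], then so is $\mathrm{Track}_{\mathcal K}$.*

*Proof.* Let $Y\in\mathcal K$. If no nonempty word maps $Y$ onto itself, all runs from $Y$ in $\mathcal K$ have length zero. Otherwise some nonempty word $e$ fixes $Y$ pointwise.

Suppose two words map $Y$ onto $Y'\in\mathcal K$ and have lengths congruent modulo $|e|$. Prefix the shorter one with a power of $e$ to make the lengths equal. Then append to both the same word mapping $Y'$ onto $Y$. Since $Y$ is balanced, the two original words induce the same bijection.

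Members of $\mathcal K$ lie in finitely many orbits, so one modulus $N$ works for all of them. The bijection induced by $w(s,t]$ is thus determined, equivariantly, by $Y$, $Y'$ and $t-s \bmod N$. ∎

*Proof of the equivalences in Theorem 1(c).* If every $Y$ is balanced, Lemma 10 gives a sentence of FO[mod]. Such a sentence places $L$ in AC⁰.

Suppose now that words $u,v$ of equal length induce different permutations of $Y$. Let $N=|Y|!$, $e=u^N$ and $f=u^{N-1}v$. Then $|e|=|f|$, the word $e$ fixes $Y$ pointwise, and $f$ permutes $Y$ and moves some state $y$. Choose a word $x$ reaching $y$ and a word $z$ distinguishing $y$ from $y\cdot f$.

Given a bit string, replace each 0 by $e$ and each 1 by $f$, and put the result between $x$ and $z$. Membership of this word in $L$ is a nonconstant periodic function of the number of ones. Let $N'\ge2$ be its least period. The answers obtained after appending $0,\dots,N'-1$ further ones determine the number of ones modulo $N'$. So AC⁰ circuits for $L$ would count modulo $N'$, which is impossible. ∎

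**Corollary 1.** *Every language of a nominal DFA over equality atoms is either in ACC⁰ or hard for NC¹ under constant-depth reductions.*

*Proof.* If all groups are solvable, part (b) gives ACC⁰ circuits. Otherwise Lemma 8 gives a restriction to a finite alphabet whose syntactic monoid contains a non-solvable group. Such a regular language is NC¹-hard [2, 3]. ∎

## 6. Decision procedures and learning

### 6.1 Decidability

Reachability on $Q^r$ is an equivariant relation, computable by a fixed-point iteration over finitely many orbits. The same holds when lengths are tracked modulo $N$, or when two tuples read different words of equal length. So we can compute $\sim$, the doubles of a class and the groups $G(Y)$, and we can test whether $Y$ is balanced.

The following procedure decides each of the three properties.

1. If some five-element set $Y$ has $G(Y)=\mathrm{Sym}(Y)$, answer no.
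2. Compute the generated classes up to renaming.
3. Answer yes if the relevant condition holds for all members of these classes, and no otherwise.

Step 2 terminates by Theorem 2. A negative answer is correct by the necessity statements already proved. A positive answer is correct because our construction uses the condition only on generated classes. The construction is effective, so it also produces the sentence. This completes the proof of Theorem 1.

### 6.2 Complexity

For part (a) there is a direct test with an explicit bound. We take each orbit of the input automaton to be given by its dimension and generators of its local symmetries, and transitions to be listed orbit by orbit [6].

**Theorem 3.** *Given a minimal nominal DFA, FO-definability of its language is decidable in EXPSPACE. It is PSPACE-complete for every fixed bound on the dimension.*

*Proof.* By Theorem 1(a), we must test whether some word has a cycle of length at least two on $Q$. Suppose no word exchanges two distinct states. We show that every cycle then has length at most
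$$R=n\cdot k!\,(3k^2+1)^k .$$

Let $y_0,\dots,y_{r-1}$ be a cycle, with indices taken modulo $r$. By Lemma 4(2), $\Pi(y_i,y_j)=\Pi(y_{i+1},y_{j+1})$. Each atom in one of these sets therefore belongs to the supports of at least $r/2$ states of the cycle. So the union $Z$ of these sets has at most $2k$ elements.

Suppose $r>R$. Then more than $k!(3k^2+1)^k$ states of the cycle lie in one orbit. View their codes as sets of pairs (coordinate, atom), and apply the Erdős–Rado sunflower lemma [10]. We obtain $3k^2+2$ codes on which each coordinate is constant or injective.

At most $2k^2$ of these codes have an atom of $Z$ in a nonconstant coordinate. Discard them and fix one of the remaining codes. At most $k^2$ others share an atom with it in nonconstant coordinates. So two remaining codes have disjoint nonconstant parts.

Exchanging those parts fixes $Z$ pointwise and exchanges the two states. As in Lemma 4(3), some word then exchanges them too, a contradiction.

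It thus suffices to look for cycles of length between 2 and $\max(2,R)$. Guess the tuple of states, and then guess the word one letter at a time. Store only the orbit of the pair consisting of the initial and current tuples. This uses space polynomial in $R$ and the input size, and Savitch's theorem gives both upper bounds. PSPACE-hardness holds already for ordinary DFAs [8]. ∎

### 6.3 Learning specifications

The algorithm $\nu\mathtt L^\star$ of [15] returns the minimal nominal DFA of its target. Running the procedure above on its output gives the following.

**Corollary 2.** *Given membership and equivalence queries for an unknown nominal regular language over $\Sigma\times\mathbb A^d$, a learner can decide whether the language is first-order definable. It outputs either a defining sentence or a word with a non-trivial cycle on the minimal automaton.*

## 7. Related work

Benedikt, Ley and Puppis [4] introduced the definability problem for register automata. They proved it undecidable for several variants of the model. For deterministic automata they decided it for first-order logic with local data comparisons, and in some further cases. Theorem 1 treats unrestricted data comparisons and all deterministic automata.

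The closest characterization is Bojańczyk's [5]: a language with an orbit-finite syntactic monoid is first-order definable exactly when that monoid is aperiodic. Colcombet, Ley and Puppis [9] described this class by logics with rigidly guarded data tests. Bojańczyk and Stefański [7] described it by single-use automata. These results do not cover automata that compare a stored atom with arbitrarily many later letters, as in "the first letter occurs again". Our condition in part (a) is also aperiodicity of the syntactic monoid, without the assumption of orbit-finiteness.

Over finite alphabets, the three parts of Theorem 1 are due respectively to Schützenberger and to McNaughton and Papert [17, 14], to Straubing, Thérien and Thomas [19], and to Barrington, Compton, Straubing and Thérien [3]. Induction over sets of states, with the groups they carry, goes back to Zeiger's proof of the Krohn–Rhodes theorem [22]. Sunflowers and idempotent ultrafilters are standard tools. The new ingredients are the restriction to doubles within one class and the termination argument based on persistent atoms.

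Learning and minimization of nominal and register automata have been developed further since [15], for example by Zhou [21], by Balachander, Filiot, Gentilini and Tzevelekos [1], and by Fujinami [11]. Those works concern the cost of obtaining an automaton. Any learner that returns a deterministic automaton can be used in Corollary 2, after minimization. The register model itself is due to Kaminski and Francez [13], and [16] is a general reference for nominal sets.

## 8. Discussion and future work

For nominal DFAs over equality atoms, definability in each of the three logics is determined by the restrictions of the language to finite alphabets. If all these restrictions are definable, one sentence works for the whole infinite alphabet.

Equality atoms matter here. Over $(\mathbb Q,<)$, the strictly increasing words of even length are accepted by a nominal DFA in which no word has a non-trivial cycle. Yet the language is not first-order definable, since on increasing words data comparisons reduce to comparisons of positions. Our proof uses equality atoms in Lemma 2, where a renaming is chosen to have finite order, and in Lemma 4, where disjoint tuples are exchanged. A criterion for ordered atoms remains to be found.

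Two further questions are open. Theorem 2 is proved by compactness, so we have no explicit bound on the size of the sentences produced. We also do not know whether every language for which doubling never stops is complete for logarithmic space.
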